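\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\mek}{\preccurlyeq}
\newcommand{\res}{\mathbin{\restriction}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\lex}{<_{\rm lex}}
\newcommand{\Eo}{\mathsf E_0}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\Si}{\varSigma^1_1}
\newcommand{\De}{\varDelta^1_1}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title{When a partial Borel order has a linearization\\ of a given length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kanovei characterized the Borel partial orders that have a Borel
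linearization in some lexicographic order $2^\al$, $\al<\om_1$. We prove
a dichotomy for each infinite $\al$ separately: a single
$\sigma$-compact order $\le_\al$ is the obstruction to a Borel
linearization in $2^\al$. The result is effective and covers analytic
partial orders. It gives the optimal bound on $\al$ at each level of the
difference hierarchy. The map witnessing the obstruction cannot be made
$1$--$1$, even if $\le_\al$ is replaced by any family of fewer than
continuum many orders.
\end{abstract}

\section*{Notation}

We keep the terminology of \cite{k1}. A reflexive transitive relation
$\mek$ is a \emph{partial quasi-order} (p.q.-o.), and $x\approx y$
abbreviates $x\mek y\mek x$. If $\approx$ is equality then $\mek$ is a
\emph{partial order} (p.o.). A map $h$ between two p.q.-o.'s is
\emph{half order preserving} (h.o.p.) if $x\mek y$ implies
$h(x)\mek'h(y)$. The spaces $2^\al$, $\al<\om_1$, carry the product
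topology and, as targets of h.o.p.\ maps, the lexicographic order.

We put $\cN=\om^\om$. Concatenation is written as juxtaposition,
$\Lambda$ is the empty sequence, and $[s]$ is the basic clopen set
determined by $s$. Eventual equality on $2^\om$ is denoted by $\Eo$.

\begin{definition}
A \emph{linearization of length} $\al$ of a p.q.-o.\ $\ang{X;\mek}$ is a
h.o.p.\ map $h:X\to2^\al$ such that $h(x)=h(y)\iff x\approx y$.
\end{definition}

\section*{Introduction}

Harrington, Marker, and Shelah \cite{hms} showed that every thin Borel
p.q.-o., in particular every Borel linear order, has a Borel
linearization of countable length. Kanovei found the exact condition for
this. Let $\le_0$ be the p.o.\ on $2^\om$ generated by the pairs
$\ang{1^n0c,0^n1c}$, where $n<\om$ and $c\in2^\om$.

\begin{theorem}[Kanovei \cite{k1}]\label{kan}
A Borel p.q.-o.\ on $\cN$ has no Borel linearization of countable length
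iff there is a continuous $1$--$1$ h.o.p.\ map of $\ang{2^\om;\le_0}$
into it which sends $\Eo$-inequivalent points to incomparable points.
\end{theorem}

The second condition was later sharpened to an embedding of $\le_0$ or
of $\Eo$ (the Kanovei--Louveau theorem, see \cite{mi}). Kanovei
\cite{k2} treated analytic orders, using lengths up to $\om_1$. Thornton
\cite{th} considered the effective content of the theorem, and Raghavan
and Xiao \cite{rx} proved that orders of countable Borel dimension are
Borel linearizable.

These results do not tell \emph{which} lengths are possible for a given
order. For linear orders there is Louveau's theorem \cite{lo}: a Borel
linear order either Borel embeds in $2^{\om\xi}$ or contains a continuous
copy of $2^{\om\xi+1}$. For partial orders the answer cannot be read off
the chains, since we shall see that orders with only countable chains may
require arbitrarily large countable lengths. We answer the question for
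all Borel p.q.-o.'s and all infinite countable lengths. (For finite
lengths one just counts the $\approx$-classes.)

\begin{definition}\label{def}
Let $\al=\om\xi+p$, where $1\le\xi<\om_1$ and $p<\om$, and let
$k=2^p+1$. Put $T_n=k\times2^n$ for $n\le\om$, and $T=T_\om$. If
$u=(i,s)$ then $uw$ means $(i,sw)$. We shall fix $u_m,v_m\in T_m$ and
$\eta_m<\xi$ for all $m<\om$. A \emph{link} in $T_n$, $n\le\om$, is a pair
of elements of $T_n$ of one of two kinds:
\begin{itemize}
\item a \emph{rung} $\ang{(i,s),(j,s)}$, $i\ne j$, which has \emph{rank}
$\xi$;
\item an \emph{arrow} $\ang{u_m0w,v_m1w}$, $m<n$, which has \emph{rank}
$\eta_m$.
\end{itemize}
The choice is made so that\footnote{List all triples $(u,v,\eta)$, with
$u,v$ in a common $T_m$, $m<\om$, and $\eta<\xi$, each infinitely often.
If the $n$th triple has $m\le n$ and $\ang{v,u}$ is a link of rank
$>\eta$, put $u_n=u0^{n-m}$, $v_n=v0^{n-m}$, $\eta_n=\eta$. Otherwise put
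$u_n=(0,0^n)$, $v_n=(1,0^n)$, $\eta_n=0$.}
\begin{enumerate}
\item[(A)] $\ang{v_n,u_n}$ is a link in $T_n$ of rank $>\eta_n$;
\item[(B)] if $\ang{v,u}$ is a link in $T_m$, $m<\om$, of rank $>\eta$,
then $u_n=uw$, $v_n=vw$, and $\eta_n=\eta$ for some $n\ge m$ and $w$.
\end{enumerate}
Let $\le_\al$ be the least p.q.-o.\ on $T$ containing all arrows.
\end{definition}

Thus the reverse of any link in $T$ is a limit of arrows of any smaller
rank. The relation $\le_\al$ is $\sigma$-compact, and each point is
comparable with only countably many others. We check in
Section~\ref{inc} that it is a p.o.\ whose shortest Borel linearization
has length $\al+1$.

\begin{theorem}[The main result]\label{main}
Let $\om\le\al<\om_1$, and let $\mek$ be an analytic p.q.-o.\ on a Polish
space $X$ such that $\approx$ is Borel.\footnote{This includes all Borel
p.q.-o.'s and all analytic p.o.'s. If $\approx$ is not Borel then there
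is no Borel linearization at all.} Then exactly one of the following
holds:
\begin{enumerate}
\item[\rm(I)] $\mek$ has a Borel linearization of length $\al$;
\item[\rm(II)] there is a continuous h.o.p.\ map
$F:\ang{T;\le_\al}\to\ang{X;\mek}$ such that $F(t)\not\approx F(t')$ for
every rung $\ang{t,t'}$.
\end{enumerate}
If $X=\cN$, $\mek$ is $\Si$, $\approx$ is $\De$, and
$\al<\om_1^{\rm CK}$, then the linearization in {\rm(I)} can be chosen
$\De$.
\end{theorem}

When the bound on the length is removed, the same proof returns the map
of Theorem~\ref{kan} (Section~\ref{lim}).

The orders $\le_\al$ show that there is no countable bound on the length
for Borel linearizable $F_\sigma$ orders. Below $F_\sigma$ we obtain the
exact bounds. Let $\check D_\xi$ be the dual of the $\xi$th difference
class of open sets \cite[22.E]{ke}, so that $\check D_1$ consists of the
closed sets.

\begin{theorem}\label{diff}
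Let $1\le\xi<\om_1$. An analytic p.q.-o.\ $\mek$ on a Polish space $X$
has a Borel linearization of length $\om\xi$ iff, for some finer Polish
topology on $X$, there is a $\check D_\xi$ set $S\subseteq X^2$ with
${\mek}\subseteq S$ and $S\cap S^{-1}={\approx}$. In particular every
$\check D_\xi$ p.q.-o.\ has a Borel linearization of length $\om\xi$, and
this bound is optimal.
\end{theorem}

In the theorems of Kanovei and Louveau the witnessing map is $1$--$1$,
and one would like the same in (II), perhaps with other test orders. This
is impossible for every $\al$.

\begin{theorem}\label{nobasis}
Let $\om\le\al<\om_1$. There are continuum many $\sigma$-compact p.o.'s,
each with a shortest Borel linearization of length $\al+1$, with the
following property. If an analytic p.q.-o.\ on a Polish space has Borel
$1$--$1$ h.o.p.\ maps into two of them, then it has a Borel linearization
of length $\al$.
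\end{theorem}

So any basis for the Borel p.o.'s with no Borel linearization of length
$\al$, under Borel $1$--$1$ h.o.p.\ maps or under Borel embeddings, has
size continuum.

Several ideas are borrowed. Adding a digit to a h.o.p.\ map by means of
an upward closed separating set comes from \cite{hms,lo,k1}. The arrows
are modelled on the graph $G_0$ of \cite{kst}; related acyclic relations
serve as tests for potential difference classes in \cite{lza}. The use of
large sets of finite configurations follows Miller's proofs of
$G_0$-type dichotomies \cite{mi}, in a form due to A.~Bernshteyn. Maps
which forget coordinates, the tool behind Theorem~\ref{nobasis}, were
used against the injective $G_0$ dichotomy by Lecomte \cite{le} and by
Lecomte and Zelen\'y \cite{lze}.

Throughout, $\xi,p,k$ are related to $\al$ as in Definition~\ref{def}.

\section{Incompatibility}\label{inc}

We state the category argument in a form which will serve again in
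Section~\ref{inj}.

\begin{lemma}\label{cat}
Let $Z$ be a Polish space and $\le$ a p.q.-o.\ on $Y=k\times Z$. Let
$\cG_\xi$ consist of the maps $(i,z)\mapsto(j,z)$, $i\ne j$, defined on
$\{i\}\times Z$. For $\eta<\xi$ let $\cG_\eta$ be a countable set of
continuous open maps from open subsets of $Y$ into $Y$. Assume:
\begin{enumerate}
\item[\rm(a)] $y\le g(y)$ whenever $\eta<\xi$, $g\in\cG_\eta$, and
$y\in\dom g$;
\item[\rm(b)] if $\eta<\zeta\le\xi$, $g\in\cG_\zeta$, and $V\ni y$,
$V'\ni g(y)$ are open, then some $f\in\cG_\eta$ sends a point of $V'$
into $V$.
\end{enumerate}
Then for every Borel h.o.p.\ map $h:Y\to2^{\om\xi}$ there is a comeager
set $D\subseteq Y$ such that $h(y)\res\om\zeta=h(g(y))\res\om\zeta$
whenever $\zeta\le\xi$, $g\in\cG_\zeta$, and $y\in D\cap\dom g$.
\end{lemma}

\begin{proof}
Preimages of meager sets under continuous open maps are meager. So there
is a comeager set $D$, closed under all our maps, such that $h\res D$ is
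continuous.

Suppose that the conclusion fails for $D$. Among all counterexamples
$\zeta,g,y$ choose one for which the first place $\gamma<\om\zeta$ where
$h(y)$ and $h(g(y))$ differ is least. We may assume $h(y)\lex h(g(y))$:
for $\zeta<\xi$ this follows from (a), and for $\zeta=\xi$ we can
interchange $y$ and $g(y)$.

Write $\gamma=\om\eta+l$ with $l<\om$; then $\eta<\zeta$. Choose open
$V\ni y$ and $V'\ni g(y)$ such that the finitely many digits of $h$ in
the interval $[\om\eta,\gamma]$ are constant on $D\cap V$ and on
$D\cap V'$. By (b) and the density of $D$ there are $f\in\cG_\eta$ and
$y'\in D\cap V'$ with $f(y')\in D\cap V$. By the minimality of $\gamma$,
the sequences $h(y')$ and $h(f(y'))$ agree below $\om\eta$. On
$[\om\eta,\gamma]$ they agree with $h(g(y))$ and $h(y)$ respectively.
Hence $h(f(y'))\lex h(y')$, contrary to (a).
\end{proof}

\begin{corollary}\label{gen}
For every Borel h.o.p.\ map $h:\ang{T;\le_\al}\to2^{\om\xi}$ there is an
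$\Eo$-invariant dense $G_\delta$ set $D\subseteq2^\om$ such that
$h(t)\res\om\zeta=h(t')\res\om\zeta$ whenever $\ang{t,t'}$ is a link of
rank $\zeta$ and $t\in k\times D$.
\end{corollary}

\begin{proof}
Let $\cG_\eta$ consist of the maps $u_n0c\mapsto v_n1c$ with
$\eta_n=\eta$. Then (b) follows from (B). Every comeager subset of $T$
includes a set $k\times D$ of the required kind.
\end{proof}

Now suppose that $h$ witnesses (I) and $F$ witnesses (II). By the
corollary there is $a\in2^\om$ such that the sequences $h(F(i,a))$,
$i<k$, agree below $\om\xi$. These are $2^p+1$ distinct sequences which
differ only in their last $p$ digits, which is absurd. So (I) and (II)
are incompatible.

Let us also verify the claims made about $\le_\al$. By (A) and induction
on $n$, the binary parts of $u_n$ and $v_n$ differ only at places $m$
with $\eta_m>\eta_n$. Reorder $\om$ by comparing the pairs $(\eta_m,m)$
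lexicographically. By (B) each $\eta<\xi$ occurs infinitely often among
the $\eta_m$, so the new order has type $\om\xi$. Let
$a^*\in2^{\om\xi}$ be $a\in2^\om$ rearranged accordingly. Then
$a^*\lex b^*$ for every arrow $\ang{(i,a),(j,b)}$. Hence $\le_\al$ is a
p.o., and sending $(i,a)$ to $a^*$ followed by $i$ written with $p+1$
binary digits is a linearization of length $\al+1$. There is no Borel one
of length $\al$ (or less), as the identity witnesses (II).

\section{The dichotomy}\label{dich}

The first $\om\xi$ digits are provided by the next proposition. In it
$\xi$ is recursive, and is identified with a recursive well-ordering.

\begin{proposition}\label{core}
Let $\mek$ be a $\Si$ p.q.-o.\ on $\cN$ and let $G\subseteq\cN^k$ be
$\Si$. Then one of the following holds:
\begin{enumerate}
\item[\rm(i)] there is a $\De$ h.o.p.\ map $h:\cN\to2^{\om\xi}$ which is
not constant on any tuple in $G$;
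\item[\rm(ii)] there is a continuous h.o.p.\ map
$F:\ang{T;\le_\al}\to\ang{\cN;\mek}$ such that $(F(i,a))_{i<k}\in G$ for
all $a\in2^\om$.
\end{enumerate}
\end{proposition}

The proof ends in Section~\ref{split}. We need the usual invariant form
of Separation.

\begin{lemma}[See \cite{hkl,hms}]\label{sep}
If $R$ is a $\Si$ p.q.-o.\ on $\cN$ and $A,B$ are $\Si$ sets with
$(A\times B)\cap R=\emptyset$, then some $R$-upward closed $\De$ set
includes $A$ and is disjoint from $B$.
\end{lemma}

\begin{proof}
Let $B'$ be the downward closure of $B$. If a $\Si$ set misses $B'$ then
so does its upward closure, which is again $\Si$. The uniform Separation
theorem therefore gives a $\De$ sequence of sets $U_n$ missing $B'$ such
that $A\subseteq U_0$ and $U_{n+1}$ includes the upward closure of $U_n$.
Take $\bigcup_nU_n$.
\end{proof}

Given sets $U_{\eta l}\subseteq\cN$ for $\eta<\xi$ and $l<\om$, define,
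for $\zeta\le\xi$,
\[
x\mathrel{E_\zeta}y\iff
\forall\eta<\zeta\;\forall l\;
(x\in U_{\eta l}\Leftrightarrow y\in U_{\eta l}).
\]
Call the family a \emph{tower} (of height $\xi$) if each $U_{\eta l}$ is
upward closed for ${\mek}\cap E_\eta$. The sets $U_{\eta l}$, $l<\om$,
form its $\eta$th \emph{floor}. The tower is $\De$ if the relation
$x\in U_{\eta l}$ is $\De$ in $x,\eta,l$.

Adding sets to the floors can only shrink the relations $E_\eta$. So the
floor-by-floor union of countably many towers is a tower. For the same
reason a tower remains a tower if we add to its $\eta$th floor a set
which is upward closed for ${\mek}\cap E_\eta$.

\medskip\noindent
\textbf{\emph{Case 1:}} for some $\De$ tower, no tuple in $G$ lies within
one $E_\xi$-class.

\smallskip
Put $h(x)(\om\eta+l)=1$ iff $x\in U_{\eta l}$. If $x\mek y$ and
$h(x),h(y)$ first differ at $\om\eta+l$, then $x\mathrel{E_\eta}y$, so it
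is $y$ that belongs to $U_{\eta l}$. Thus $h$ is h.o.p., and it satisfies
(i).

\medskip\noindent
\textbf{\emph{Case 2:}} there is no such tower. We shall derive (ii).

\section{Large sets of configurations}\label{conf}

Fix $\varPi^0_1$ sets $R^*\subseteq\cN^2\times\cN$ and
$G^*\subseteq\cN^k\times\cN$ which project onto $\mek$ and $G$. An
\emph{$n$-configuration} $\varphi$, $n<\om$, consists of reals
$\varphi(u)$ for $u\in T_n$, $\varphi(s)$ for $s\in2^n$, and
$\varphi(u,v)$ for the arrows $\ang{u,v}$ in $T_n$, such that
\[
(\varphi(0,s),\dots,\varphi(k-1,s),\varphi(s))\in G^*
\quad\text{and}\quad
(\varphi(u),\varphi(v),\varphi(u,v))\in R^*
\]
for all $s$ and all arrows $\ang{u,v}$. These reals are the
\emph{entries} of $\varphi$. The $n$-configurations form a $\varPi^0_1$
set $C_n$ in a finite power of $\cN$.

The links in $T_{n+1}$ are the pairs $\ang{ue,ve}$, where $\ang{u,v}$ is
a link in $T_n$ and $e<2$, together with one new arrow
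$\ang{u_n0,v_n1}$. Hence $\varphi\in C_{n+1}$ amounts to two
\emph{halves} $\varphi_0,\varphi_1\in C_n$ and a real $z$ with
$(\varphi_0(u_n),\varphi_1(v_n),z)\in R^*$. Here
$\varphi_e(u)=\varphi(ue)$, $\varphi_e(s)=\varphi(se)$, and
$\varphi_e(u,v)=\varphi(ue,ve)$. For $\Phi\subseteq C_n$ let $\Phi^+$ be
the set of all $\varphi\in C_{n+1}$ with both halves in $\Phi$.

\begin{definition}
A configuration $\varphi\in C_n$ \emph{survives} a tower if
$\varphi(u)\mathrel{E_\zeta}\varphi(v)$ whenever $\ang{u,v}$ is a link of
rank $\zeta$ in $T_n$. A set $\Phi\subseteq C_n$ is \emph{large} if it is
$\Si$ and every $\De$ tower is survived by a member of $\Phi$.
\end{definition}

Large sets are non-empty. The assumption of Case 2 says that $C_0$ is
large.

\begin{lemma}\label{shrink}
Every large $\Phi\subseteq C_n$ has a large subset on which the first $n$
terms of each entry are constant.
\end{lemma}

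\begin{proof}
Fixing these terms in all possible ways splits $\Phi$ into uniformly
$\Si$ sets $\Phi^j$, $j<\om$. Suppose that none is large. In the standard
coding of $\De$ sets, the relation ``$e$ codes a $\De$ tower which no
member of $\Phi^j$ survives'' is $\varPi^1_1$ in $e,j$. By the
$\varDelta$-selection principle \cite[4B.5]{mo}, a $\De$ function chooses
such an $e$ for each $j$. The floor-by-floor union of the chosen towers
is a $\De$ tower which no member of $\Phi$ survives, a contradiction.
\end{proof}

\begin{lemma}\label{double}
If $\Phi\subseteq C_n$ is large then so is $\Phi^+$.
\end{lemma}

\begin{proof}
Clearly $\Phi^+$ is $\Si$. Fix a $\De$ tower, and let $\Psi$ be the $\Si$
set of all members of $\Phi$ which survive it. Put $\eta=\eta_n$ and
\[
A=\{\varphi(u_n):\varphi\in\Psi\},\qquad
B=\{\varphi(v_n):\varphi\in\Psi\}.
\]
If $A\times B$ meets ${\mek}\cap E_\eta$, then two members of $\Psi$
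witnessing this are the halves of a member of $\Phi^+$ which survives the
tower, as required.

Otherwise Lemma~\ref{sep} gives a $\De$ set $U\supseteq A$, disjoint from
$B$ and upward closed for ${\mek}\cap E_\eta$. Add $U$ to the $\eta$th
floor. Some $\varphi\in\Phi$ survives the new tower. Then
$\varphi\in\Psi$, so $\varphi(u_n)\in U$ and $\varphi(v_n)\notin U$. But
by (A) the link $\ang{v_n,u_n}$ has rank $>\eta$, so no set on the
$\eta$th floor can separate these two reals. This is a contradiction.
\end{proof}

\section{The splitting construction}\label{split}

By the two lemmas there are large sets $\Phi_0=C_0$ and
$\Phi_{n+1}\subseteq\Phi_n^+$ such that the first $n$ terms of each entry
are constant on $\Phi_n$. Pick $\varphi^n\in\Phi_n$. Both halves of
$\varphi^{n+1}$ belong to $\Phi_n$, so each of their entries agrees with
the corresponding entry of $\varphi^n$ in the first $n$ terms.

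For $t=(i,a)\in T$ write $t\res n=(i,a\res n)$. Then
\[
F(t)=\lim_n\varphi^n(t\res n)
\]
exists. The map $F$ is continuous because $F(t)\res n$ depends only on
$t\res n$.

Let $\ang{t,t'}$ be an arrow in $T$. For all large $n$ the pair
$\ang{t\res n,t'\res n}$ is an arrow in $T_n$, and the reals
$\varphi^n(t\res n,t'\res n)$ converge to some $z$. Since $R^*$ is
closed, $(F(t),F(t'),z)\in R^*$, that is, $F(t)\mek F(t')$. So $F$ is
h.o.p. In the same way $\lim_n\varphi^n(a\res n)$ witnesses
$(F(i,a))_{i<k}\in G$.
\hfill$\square$ (Proposition~\ref{core})

\section{The last $p$ digits}\label{tail}

Assume that $\mek$ is a $\Si$ p.q.-o.\ on $\cN$, $\approx$ is $\De$,
$\al<\om_1^{\rm CK}$, and (II) fails. Apply Proposition~\ref{core} to the
set $G$ of all $k$-tuples of pairwise $\approx$-inequivalent reals. We
get a $\De$ h.o.p.\ map $h:\cN\to2^{\om\xi}$ each fibre of which consists
of at most $2^p$ classes of $\approx$. It remains to number these classes
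in a monotone and $\De$ way.

\medskip\noindent
\textbf{\emph{Step 1.}} We order the classes in each fibre linearly. Let
$x\mek'y$ iff $x\mek y$ and $h(x)=h(y)$. Apply Proposition~\ref{core}
with $\om$ in place of $\al$ (so $\xi=1$ and $k=2$) to $\mek'$ and
\[
G'=\{(x,y):h(x)=h(y)\wedge x\not\approx y\}.
\]
Suppose that some $F$ satisfies (ii). Then $h\circ F$ takes equal values
at the ends of any link. By induction on $n$ the links connect $T_n$, so
$h(F(i,a))$ depends only on the $\Eo$-class of $a$. By the topological
zero-one law it has a fixed value $d$ for comeager many $a$.

The fibre $h^{-1}(d)$ consists of finitely many $\approx$-classes, and
none of its points is $\mek'$-comparable with a point outside it. So
there is a Borel h.o.p.\ map $f:\ang{\cN;\mek'}\to2^\om$, constant off
this fibre, which separates these classes. Then
$f(F(0,a))\ne f(F(1,a))$ for comeager many $a$, contrary to
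Corollary~\ref{gen}.

Therefore (i) holds, for some $\De$ map $h':\cN\to2^\om$. Define
\[
x\sqsubset y\iff h(x)=h(y)\wedge h'(x)\lex h'(y).
\]
This strict order is $\De$ and $\approx$-invariant. It linearly orders
the classes in each fibre of $h$, extending the order induced by $\mek$.
Its chains have at most $2^p$ elements.

\medskip\noindent
\textbf{\emph{Step 2.}} We prove by induction on $j<\om$: \emph{if $Z$ is
an $\approx$-invariant $\De$ set whose $\sqsubset$-chains have at most
$j$ elements, then there is an $\approx$-invariant, strictly increasing
$\De$ map $g:\ang{Z;\sqsubset}\to\{0,\dots,j-1\}$.}

For $j=0$ the set $Z$ is empty. For $j>0$ let $A$ be the set of
non-minimal points of $Z$, and $B$ the set of least points of $j$-element
chains in $Z$. These are disjoint invariant $\Si$ sets. Lemma~\ref{sep},
applied to $\approx$, gives an invariant $\De$ set $Z'$ with
$A\subseteq Z'\subseteq Z\setminus B$. Chains in $Z'$ have at most $j-1$
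elements, so the inductive hypothesis gives a map $g'$ on $Z'$. Put
$g=g'+1$ on $Z'$ and $g=0$ on $Z\setminus Z'$.

\medskip
Now take $Z=\cN$ and $j=2^p$. The map sending $x$ to $h(x)$ followed by
$g(x)$ written with $p$ binary digits is a $\De$ linearization of length
$\al$.

Relativization gives the theorem for $X=\cN$. Any other non-empty Polish
space is the image of $\cN$ under a continuous map with a Borel right
inverse (see \cite[7.9]{ke}). Pull $\mek$ back along this map. Both (I)
and (II) pass from the pullback to $\mek$.
\hfill$\square$ (Theorem~\ref{main})

\section{The limit case}\label{lim}

We show how the construction yields the map of Theorem~\ref{kan}; the
category argument is in the manner of \cite{mi}. Let $\mek$ be an
analytic p.q.-o.\ on $\cN$, with $\approx$ Borel, which has no Borel
linearization of countable length.

Take $k=2$ and let $G$ be the complement of $\approx$. Discard the ranks,
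and choose $u_n,v_n\in T_n$ so that for \emph{all} $m<\om$ and
$u,v\in T_m$ there are $n,w$ with $u_n=uw$ and $v_n=vw$. Use analytic sets
of configurations and Borel towers of all countable heights. Say that
$\varphi$ survives a tower if no set of the tower separates two of the
reals $\varphi(u)$. Then $C_0$ is large. Lemma~\ref{shrink} holds, as we
can pad countably many towers to a common height with empty sets.
Lemma~\ref{double} holds with $U$ placed on a new top floor.
Section~\ref{split} now gives a continuous $F:T\to\cN$ which sends arrows
into $\mek$ and rungs outside $\approx$.

The p.q.-o.\ $R=\{(t,t'):F(t)\mek F(t')\}$ is meager. Indeed, by the
choice of the arrows, a non-meager set with the Baire property which is
$R$-upward or $R$-downward closed is comeager. If $R$ were non-meager,
then by the Kuratowski--Ulam theorem the downward closed set
$\{t:R_t\text{ is comeager}\}$ would be non-meager, hence comeager. Then
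$R$ would be comeager, and $R\cap R^{-1}$ would have a comeager class.
Such a class contains both ends of a rung, which is impossible.

Cover $R$ by an increasing sequence of symmetric closed nowhere dense
sets $M_n$, with $M_0=\{(t,t'):F(t)=F(t')\}$. We define
$\pi:2^{<\om}\to\bigcup_{m<\om}T_m$, starting with any
$\pi(\Lambda)\in T_0$. Given $\pi$ on $2^n$, choose strings $w_0,w_1$ of
equal length such that $[\pi(s)w_0]\times[\pi(s')w_1]$ misses $M_n$ for
all $s,s'\in2^n$. Then choose $m,w$ with $u_m=\pi(1^n)w_0w$ and
$v_m=\pi(0^n)w_1w$, and put $\pi(se)=\pi(s)w_ewe$ for $e<2$.

The limit map $\pi:2^\om\to T$ sends each pair $\ang{1^n0c,0^n1c}$ to an
arrow, and $(\pi(a),\pi(b))\notin M_n$ whenever $a(n)\ne b(n)$. So
$F\circ\pi$ is as in Theorem~\ref{kan}.

\section{Orders in the difference hierarchy}

We prove Theorem~\ref{diff}. Recall that $S\subseteq Y$ is $\check D_\xi$
iff there is $r:Y\to\xi+1$ such that all sets $\{y:r(y)\le\eta\}$ are
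open, and $y\in S$ iff $r(y)$ has the parity of $\xi$.

The lexicographic order on $2^{\om\xi}$ is $\check D_\xi$. To see this
put $r(a,a)=\xi$. If $a,b$ first differ at $\om\eta+l$, let $r(a,b)$ be
that one of $\eta,\eta+1$ which has the required parity. Any pair which
agrees with $(a,b)$ on $[\om\eta,\om\eta+l]$ either has the same value of
$r$, or first differs below $\om\eta$ and has value $\le\eta$. So the
openness condition holds.

If $h$ is a Borel linearization of length $\om\xi$, refine the topology
to make $h$ continuous, and let $S$ be the preimage of the lexicographic
order. This proves one implication. The order $2^{\om\xi}$ also shows
that the bound is optimal. It has no linearization of finite length, and
a Borel one of infinite length $\beta<\om\xi$ would give one for
$\le_\beta$, contrary to Section~\ref{inc}.

Conversely, let $S$ be as in the theorem, with a function $r$ as above.
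The relation ${\approx}=S\cap S^{-1}$ is $G_\delta$, and $G_\delta$
equivalence relations are smooth \cite{hkl}. So after a further
refinement of the topology $\approx$ is closed. Suppose that $F$
satisfies (II) for $\al=\om\xi$ and this topology. Put
$\rho(t,t')=r(F(t),F(t'))$, and call a link \emph{proper} if the images
of its ends are $\approx$-inequivalent. The image of a proper arrow lies
in $S$, and the image of its reverse does not.

Let $\ang{t,t'}$ be a proper link of rank $\zeta$, and let $\eta<\zeta$.
By (B) there is an arrow $\ang{y',y}$ of rank $\eta$ so close to
$\ang{t',t}$ that it is proper and
\[
\rho(y',y)\le\rho(t',t),\qquad\rho(y,y')\le\rho(t,t').
\]
If $\ang{t,t'}$ is an arrow then both inequalities are strict, by parity.
It follows by induction on $\zeta$ that $\rho(t,t')\ge\zeta$ and
$\rho(t',t)\ge\zeta$ for every proper arrow of rank $\zeta$.

Now take a rung $\ang{t,t'}$, oriented so that $(F(t'),F(t))\notin S$.
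The first inequality is again strict, so $\rho(t',t)>\eta$ for all
$\eta<\xi$. Thus $\rho(t',t)=\xi$ and $(F(t'),F(t))\in S$, a
contradiction. Hence (I) holds.
\hfill$\square$ (Theorem~\ref{diff})

\section{Why the map cannot be $1$--$1$}\label{inj}

We prove Theorem~\ref{nobasis}. Let $\lambda=\om\xi$. To each
$I\subseteq\om\setminus\{0\}$ we attach a p.o.\ $\mek_I$. We then show
that $I$ can be recovered from the identifications made by any map of
$\le_\al$ into $\mek_I$ as in (II).

\subsection*{The orders}

A \emph{word} is a finite sequence $w=(i_1,j_1)\dots(i_l,j_l)$ of
elements of $k\times k$. Its \emph{jumps} are those pairs
$(j_r,i_{r+1})$, $1\le r<l$, for which $j_r\ne i_{r+1}$, listed in order.
Call $w$ \emph{safe} if its list of jumps has no segment of consecutive
terms $\sigma\tau^n\sigma$ with $\sigma\ne\tau$ and $n\in I$. Segments of
safe words are safe. Let $W$ be the set of safe words, including
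$\Lambda$, and put
\[
K=\lambda\times(W\sqcup\om),\qquad Y_I=k\times2^K.
\]
The \emph{height} of a coordinate $(\beta,\cdot)\in K$ is $\beta$.

A \emph{move} is given by a letter $(i,j)\in k\times k$, a \emph{pivot}
$\gamma<\lambda$, a finite set $d\subseteq K$ containing
$(\gamma,\Lambda)$, and functions $e,e':d\to2$ which agree at heights
$<\gamma$ and satisfy $e(\gamma,\Lambda)=0$, $e'(\gamma,\Lambda)=1$. For
each move fix an injection $\theta:K\setminus d\to K\setminus d$ such that
\begin{enumerate}
\item[(1)] $\theta$ fixes the coordinates of height $<\gamma$;
\item[(2)] $\theta(\beta,w(i,j))=(\beta,w)$ if $w(i,j)\in W$ and $\beta$
exceeds all heights in $d$;
\item[(3)] $\theta$ sends all other coordinates into
$(\{\gamma\}\times\om)\setminus d$.
\end{enumerate}
This is possible because the three clauses have disjoint targets. Put
$f(z)=e'\cup(z\circ\theta)$ for $z\in[e]$. This is a continuous open map
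of $[e]\subseteq2^K$ onto $[e']$. Let $\mek_I$ be the least p.q.-o.\ on
$Y_I$ such that $(i,z)\mek_I(j,f(z))$ for all moves and all $z\in[e]$. It
is $\sigma$-compact, as there are countably many moves.

A \emph{walk} is any non-empty finite sequence of moves. It has a word,
formed by their letters, and a map $g=f_l\circ\dots\circ f_1$ with clopen
domain. Thus distinct points satisfy $(i,z)\mek_I(j,z')$ iff $z'=g(z)$ for
a walk whose word has no jumps, begins with $i$, and ends with $j$.

\begin{lemma}\label{walk}
Consider a walk with word $w$, map $g$, and least pivot $\gamma$. Let
$\delta<\lambda$ exceed all heights in the sets $d$ of its moves, and let
$z\in\dom g$.
\begin{enumerate}
\item[\rm(a)] $z$ and $g(z)$ agree at heights $<\gamma$, while
$z(\gamma,\Lambda)=0$ and $g(z)(\gamma,\Lambda)=1$.
\item[\rm(b)] If $w$ is safe then $g(z)(\beta,w)=z(\beta,\Lambda)$ for
$\delta\le\beta<\lambda$.
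\item[\rm(c)] If $w$ is not safe then $g(z)$ depends only on the
coordinates of $z$ of height $<\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because no move changes anything below its pivot, and (b)
follows from (2). For (c), trace a coordinate of $g(z)$ back through
$\theta_l,\dots,\theta_1$. If the trace enters the set $d$ of the current
move, the value does not depend on $z$. Otherwise the trace ends at a
coordinate of $z$. After any use of (1) or (3) the height is, and
remains, less than $\delta$. So the final height can be $\ge\delta$ only
if (2) is used at every step. In that case $w$ is a final segment of a
safe word, which is impossible.
\end{proof}

Put $\mu(z)=(z(\beta,\Lambda))_{\beta<\lambda}\in2^\lambda$. For
$q\in K$ of height $\beta$ let $\mu_q(z)\in2^\lambda$ be
$\mu(z)\res(\beta+1)$ followed by $z(q)$ and then by zeros. We regard
these also as functions of $(i,z)\in Y_I$. By Lemma~\ref{walk}(a),
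$\mek_I$ is a p.o., and $\mu$ and all $\mu_q$ are h.o.p. Together the
values $\mu_q(z)$ determine $z$.

\begin{lemma}
The shortest Borel linearization of $\mek_I$ has length $\al+1$.
\end{lemma}

\begin{proof}
For $\eta<\xi$ let $\cG_\eta$ consist of the maps $(i,z)\mapsto(j,f(z))$
given by moves with pivot in $[\om\eta,\om\eta+\om)$. We verify
Lemma~\ref{cat}(b). Suppose that a map in $\cG_\zeta$,
$\eta<\zeta\le\xi$, sends $(i,z)$ to $(j,z')$. Then $z$ and $z'$ agree at
heights $<\om\zeta$. Given a finite $d_0\subseteq K$, choose
$\gamma\in[\om\eta,\om\eta+\om)$ with $(\gamma,\Lambda)\notin d_0$. Take
the move with letter $(j,i)$, pivot $\gamma$, and
$d=d_0\cup\{(\gamma,\Lambda)\}$, for which $e\supseteq z'\res d_0$ and
$e'\supseteq z\res d_0$. It sends points of $\{j\}\times[z'\res d_0]$
into $\{i\}\times[z\res d_0]$, as required.

Hence every Borel h.o.p.\ map $Y_I\to2^\lambda$ is constant on some set
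$k\times\{z\}$. As $k>2^p$, there is no Borel linearization of length
$\al$.

If there were none of length $\al+1$, Theorem~\ref{main} would give a map
$F$ as in (II) for $\al+1$. By Corollary~\ref{gen} for $\al+1$, applied
to the countably many maps $\mu_q\circ F$, some set $k\times\{z\}$ would
contain $2^{p+1}+1>k$ distinct values of $F$.
\end{proof}

\subsection*{Recovering the set $I$}

Suppose that an analytic p.q.-o.\ with no Borel linearization of length
$\al$ has Borel $1$--$1$ h.o.p.\ maps into $\mek_I$ and $\mek_{I'}$. We
must prove $I=I'$. The given p.q.-o.\ is necessarily a p.o., so it
satisfies (II). By composition we get Borel h.o.p.\ maps $F:T\to Y_I$ and
$F':T\to Y_{I'}$, both $1$--$1$ on every set $k\times\{a\}$, such that
\begin{equation}\tag{$*$}
F(t)=F(t')\iff F'(t)=F'(t').
\end{equation}
Each choice below is made for $F$ and $F'$ simultaneously. We write it
out for $F$.

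Apply Corollary~\ref{gen} to $\mu\circ F$ and to all $\mu_q\circ F$. We
get an $\Eo$-invariant dense $G_\delta$ set $D$ which works for all these
maps, and such that $F\res(k\times D)$ is continuous. For $a\in D$ we
then have $F(i,a)=(\pi_a(i),z_a)$, where $\pi_a$ is a permutation of $k$.
Fix a string $s$ such that $\pi_a$ has a constant value $\pi$ on
$D\cap[s]$.

Fix $n\ge1$ and consider the word
\[
(i_1,j_1)\dots(i_l,j_l)=(0,1)^2\,(1,0)^{n+1}\,(0,1)^2 .
\]
Its list of jumps is $\sigma\tau^n\sigma$, where $\sigma=(1,0)$ and
$\tau=(0,1)$.

\medskip\noindent
\textbf{\emph{Step 1.}} There are strings $s_0,\dots,s_l\supseteq s$ of
equal length such that each pair $\ang{(i_r,s_{r-1}),(j_r,s_r)}$ is an
arrow. Start with $s_0=s$. Given $s_0,\dots,s_{r-1}$, apply (B) to a rung
to get an arrow $\ang{(i_r,s_{r-1}w0),(j_r,s_{r-1}w1)}$. Put
$s_r=s_{r-1}w1$, and then append $w0$ to each of $s_0,\dots,s_{r-1}$.

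This property persists if a common string is appended to all the $s_r$;
we call that \emph{lengthening}. Below, $c$ and $c'$ range over the dense
$G_\delta$ set $\{c:s_0c\in D\}$. By the invariance of $D$, all $s_rc$
then lie in $D$.

\medskip\noindent
\textbf{\emph{Step 2.}} For each $c$ and $r$ we have
\[
(\pi(i_r),z_{s_{r-1}c})\mek_I(\pi(j_r),z_{s_rc}).
\]
These two points are distinct since $i_r\ne j_r$, so a walk without jumps
leads from the first to the second. Concatenating these $l$ walks we get
a walk whose map $g$ satisfies
\begin{equation}\tag{$**$}
g(z_{s_0c})=z_{s_lc}.
\end{equation}
Its list of jumps is the image of $\sigma\tau^n\sigma$ under $\pi$. So
\emph{its word is safe iff $n\notin I$}.

There are countably many walks, and for each of them $(**)$ defines a
relatively closed set of $c$. By the Baire category theorem, after
lengthening we may assume that one such walk satisfies $(**)$ for all
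$c$.

\medskip\noindent
\textbf{\emph{Step 3.}} Choose $\delta=\om\eta+m<\lambda$, $m<\om$, as in
Lemma~\ref{walk}, both for this walk and for the one obtained from $F'$.
After lengthening, the $m$ digits of $\mu(z_{s_0c})$ in
$[\om\eta,\delta)$ do not depend on $c$. By (B) and the invariance of $D$
there are $c,c'$ such that $\ang{(0,s_0c),(1,s_0c')}$ is an arrow of rank
$\eta$. We use the same $c,c'$ for $F$ and $F'$.

Put $z=z_{s_0c}$ and $z'=z_{s_0c'}$. By the choice of $D$, the sequences
$\mu(z)$ and $\mu(z')$ agree below $\om\eta$, and hence below $\delta$.
Since $(\pi(0),z)\mek_I(\pi(1),z')$, the map of some walk sends $z$ to
$z'$. By Lemma~\ref{walk}(a) its least pivot $\beta$ is at least
$\delta$. Thus $z$ and $z'$ agree at all heights $<\delta$ and differ at
$(\beta,\Lambda)$.

By Lemma~\ref{walk}(b) and (c), $g(z)=g(z')$ iff the word of the walk
from Step~2 is not safe. In view of $(**)$ this says
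\[
F(0,s_lc)=F(0,s_lc')\iff n\in I .
\]
Likewise $F'(0,s_lc)=F'(0,s_lc')$ iff $n\in I'$. By $(*)$ we conclude that
$n\in I$ iff $n\in I'$. As $n\ge1$ was arbitrary, $I=I'$.
\hfill$\square$ (Theorem~\ref{nobasis})

\end{document}
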